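\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\CC{\mathcal C}
\newcommand\MM{\mathcal M}
\newcommand\EE{\mathcal E}
\newcommand\nn{\mathbf n}
\newcommand\res{\llcorner}
\newcommand\WW{H^2_{\mathrm{iso}}(S)}
\DeclareMathOperator{\secf}{II}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inn}{int}

\title{On the homogenization limits of\\ Kirchhoff's nonlinear plate model}
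\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $\Gamma$-limits of Kirchhoff's nonlinear bending energy on a convex domain for general sequences of materials, without periodicity or separation of scales. Each limit is computed from a last-passage problem on the space of chords. The limits are exactly the lower semicontinuous, $2$-homogeneous functionals that are additive over rulings, and all of them are reached by isotropic composites. We obtain an integral representation for bounded contrast, and an explicit limit for a sheet with Poisson distributed creases. The results carry over to sufficiently thin three-dimensional plates.
\end{abstract}

\section{Introduction}

In this paper we describe the homogenization limits of the energy
\begin{equation}\label{plate}
\EE_Q(u)=\int_S Q(x,\secf(x))\,dx
\end{equation}
of an inextensible plate. Here $S\subset\R^2$ is convex, $u:S\to\R^3$ is an isometric immersion of class $H^2$ with second fundamental form $\secf$, and $Q(x,\cdot)$ is a positive definite quadratic form. Friesecke, James and M\"uller \cite{FJM} derived this model from three-dimensional elasticity. We let $Q=Q_n$ oscillate in an arbitrary way.

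For a material with period $\e$, the effective model depends on the thickness $h$. Hornung, Neukamm and Vel\v ci\'c \cite{HNV} treated the case $\e\lesssim h$, and Vel\v ci\'c \cite{Vel} the case $\e^2\ll h\ll\e$. Stationary random materials with $\e\sim h$ were studied in \cite{HPV}. In these regimes the limit is again of the form \eqref{plate}. Thinner plates feel the isometry constraint on the scale of the microstructure. Neukamm and Olbermann \cite{NO}, whose work is the closest to ours, homogenized \eqref{plate} itself for periodic $Q$. They found the averaged energy, except where the plate is a cylinder with a rational direction. Cherdantsev and Cherednichenko \cite{CC} studied the corresponding three-dimensional regime $h\ll\e^2$.

Homogenization theorems that need no periodicity are known for von K\'arm\'an plates \cite{VelK}, for linear plates \cite{BV} and for bending rods \cite{MV}. In \cite{Vel} it is argued that such a general approach should not be expected for bending plates. Indeed, the usual method localizes the energy to subdomains and joins competitors with a cut-off function, and isometries cannot be joined in this way. We show that a general theory of \eqref{plate} nevertheless exists, provided that one localizes in the space of \emph{chords} of $S$. Our results are the following.
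\begin{enumerate}[(a)]
\item Every sequence $(Q_n)$ with a uniform lower bound, and more generally every sequence that does not concentrate into hinges, has a $\Gamma$-convergent subsequence. The limit is given by an explicit formula in terms of a maximization problem for monotone curves (Theorem~\ref{T:main}).
\item The set of all limits is characterized exactly, and isotropic composites already produce all of them (Theorem~\ref{T:closure}). For example, the effective stiffness can be an arbitrary positive continuous function of the position and the bending direction.
\item For bounded contrast the limit is the averaged energy density, multiplied by a factor that depends only on the ruling. This factor equals one outside countably many curves of chords (Theorem~\ref{T:bounded}). The limit is in general not additive in the domain, which confirms the expectation of \cite{Vel} in a precise form.
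\item For a sheet creased along the lines of a stationary isotropic Poisson process, the limit is
$$\frac1{2\pi}\int_S\frac{(r_++r_-)^{3/2}}{\sqrt{r_+r_-}}\,|\secf|^2\,dx,$$
where $r_\pm(x)$ are the distances from $x$ to the two ends of its ruling (Theorem~\ref{T:poisson}).
\end{enumerate}

The mechanism is simple. An isometry bends about chords that do not cross. Neighbouring rulings act as springs in series, so their compliances add up, whereas two crossing chords can never be used together. The plate therefore selects, on the microscopic level, the non-crossing family with the largest total compliance. In terms of the two endpoints, such a family is a monotone curve, so this is a last-passage problem. For random creases it is Ulam's problem on longest increasing subsequences.

We rely on the developability of $H^2$ isometries \cite{Pak,MP,Hor}. Coordinates along rulings are classical and are also the main tool of \cite{NO}. Encoding a bent surface by a measure on its rulings follows Thurston's bending measures, see \cite{EM}. Theorem~\ref{T:closure} is in the spirit of the closure theorems for linear elasticity \cite{CS} and for Riemannian metrics \cite{BBF}, and our additivity axiom is the one used for functionals on measures in \cite{BB}.

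The results pass to three-dimensional plates whose thickness is small enough in terms of the microstructure (Corollary~\ref{C:3d}). We do not quantify this smallness, and we do not treat the critical scaling $h\sim\e^2$ of \cite{Vel}.

We write $|A|$ for the Frobenius norm, $\mu\res B$ for the restriction of a measure and $|\mu|$ for its variation. We use the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. All $\Gamma$-limits are sequential.

\section{General framework and main results}

Throughout, $S\subset\R^2$ is open, bounded and convex. We denote by $\WW$ the set of $u\in H^2(S,\R^3)$ with $\nabla u^t\nabla u=I$. We put $\nn=\partial_1u\wedge\partial_2u$ and $\secf=\nabla u^t\nabla\nn$, and we call $F=(\nabla u,\nn)$ the frame of $u$. A \emph{material} is a measurable family $Q(x,\cdot)$ of quadratic forms on symmetric $2\times2$ matrices with $c|A|^2\le Q(x,A)\le C|A|^2$. The constants $c,C>0$ may depend on $Q$. The material is \emph{isotropic} if $Q=q(x)|A|^2$, and we then write $q$ in place of $Q$. We extend $\EE_Q$ by $+\infty$ to $L^2(S,\R^3)$.

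A \emph{chord} is an open segment $\ell=(y,z)\subset S$ with $y,z\in\partial S$. It has length $|\ell|$ and unit normal $\nu_\ell$. With the Hausdorff distance, the chords form a locally compact separable space $\CC$, and those that meet a compact subset of $S$ form a compact set. Two chords \emph{cross} if they are distinct and have a common point. This happens exactly when their endpoints alternate on $\partial S$, so it is an open condition. A \emph{pencil} is the set of chords with a given endpoint.

A \emph{box} $R=Y\times Z\subset\CC$ is the set of segments joining two disjoint closed arcs $Y,Z\subset\partial S$, provided that all these segments are chords. It is \emph{degenerate} if $Y$ or $Z$ is a point. For $K\subset\CC$ we write $[K]\subset S$ for the union of its chords. Finally, $X\phi(\ell)=\int_\ell\phi\,d\mathcal H^1$.

\begin{definition}[Bending measures]
We denote by $\MM$ the set of signed Radon measures on $\CC$ whose support contains no two crossing chords. Convergence in $\MM$ is tested against $C_c(\CC)$, and $\MM$ is closed under this convergence. For $\mu\in\MM$ we define a matrix valued measure on $S$ by
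$$\secf_\mu=\int_\CC\nu_\ell\otimes\nu_\ell\;\mathcal H^1\res\ell\;d\mu(\ell).$$
An isometric immersion $u\in C^1(S,\R^3)$ \emph{has bending measure} $\mu$ if its frame satisfies, in the sense of measures,
\begin{equation}\label{frame}
\partial_\beta F=F\sum_{\alpha=1,2}(e_\alpha\otimes e_3-e_3\otimes e_\alpha)(\secf_\mu)_{\alpha\beta},\qquad\beta=1,2.
\end{equation}
\end{definition}

For $u\in\WW$, equation \eqref{frame} says that $\secf=\secf_\mu$. We show in Section~\ref{S:geo} that every such $u$ has a unique bending measure $\mu_u$, which determines $u$ up to a rigid motion. Accordingly we put $E_Q(\mu)=\int_SQ(x,\secf_\mu)\,dx$ if $\secf_\mu\in L^2(S)$, and $E_Q(\mu)=\infty$ otherwise. In particular $E_1(\mu)=\int_S|\secf_\mu|^2$.

\begin{definition}[Ruled energies]
A functional $E:\MM\to[0,\infty]$ with $E(0)=0$ is a \emph{ruled energy} if
\begin{enumerate}[(R1)]
\item its sublevel sets are sequentially compact (so that $E$ is lower semicontinuous);
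\item $E(t\mu)=t^2E(\mu)$ for all real $t\ne0$;
\item $E(\mu)=E(\mu\res B)+E(\mu\res(\CC\setminus B))$ for all Borel sets $B\subset\CC$.
\end{enumerate}
It is \emph{diffuse} if $E(\mu)=\infty$ whenever $|\mu|$ charges a pencil. The \emph{compliance} of a box $R$ is
$$d_E(R)=\sup\{2\mu(R)-E(\mu):\ \mu\in\MM,\ \spt\mu\subset R\}.$$
\end{definition}

Every $E_Q$ is a diffuse ruled energy. Its compliance $d_Q$ is the value of the one-dimensional problem \eqref{lpp} below, which takes the place of the cell formula. We consider sequences of ruled energies $E_n$ whose compliances $d_n$ do not concentrate.

\begin{assumption}\label{A}
For every degenerate box $R$,
$$\inf\Big\{\limsup_{n\to\infty}d_n(R'):\ R'\text{ is a box with }R\subset\inn R'\Big\}=0.$$
\end{assumption}

This holds for $E_n=E_{Q_n}$ as soon as $Q_n(x,A)\ge c_1|A|^2$ with a fixed $c_1>0$, see Remark~\ref{R:coercive}. No uniform upper bound is needed. Our main result is the following.

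\begin{theorem}\label{T:main}
Let $E_n$ be ruled energies that satisfy Assumption~\ref{A}. Along a subsequence, $d(R):=\lim_nd_n(R)$ exists and is finite for every box $R$. Along any such subsequence the following holds, with
\begin{equation}\label{formula}
E^d(\mu):=\sup\Big\{\sum_{i=1}^m\frac{|\mu|(R_i)^2}{d(R_i)}:\ R_1,\dots,R_m\text{ pairwise disjoint boxes}\Big\}.
\end{equation}
\begin{enumerate}[(i)]
\item (Lower bound). If $\mu_n\to\mu$ in $\MM$, then $\liminf E_n(\mu_n)\ge E^d(\mu)$.
\item (Upper bound). For every $\mu\in\MM$ there are $\mu_n\to\mu$ with $E_n(\mu_n)\to E^d(\mu)$ and $\sup_{\ell\in\spt\mu_n}\dist(\ell,\spt\mu)\to0$.
\item $E^d$ is a diffuse ruled energy with compliance $d$.
\item If $E_n=E_{Q_n}$, then $\EE_{Q_n}$ $\Gamma$-converges in $L^2(S,\R^3)$ to
$$\EE(u)=\begin{cases}E^d(\mu)&\text{if $u$ is a $C^1$ isometry with bending measure $\mu$,}\\+\infty&\text{otherwise.}\end{cases}$$
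\end{enumerate}
\end{theorem}

Isometries are $1$-Lipschitz, so (iv) gives the convergence of minimum problems with continuous translation invariant loads. The next theorem shows that (iii) is the only restriction on the limit.

\begin{theorem}\label{T:closure}
Let $E:\MM\to[0,\infty]$.
\begin{enumerate}[(i)]
\item $E$ is the $\Gamma$-limit of plate energies $E_{Q_n}$ satisfying Assumption~\ref{A} if and only if it is a diffuse ruled energy. The $Q_n$ can be chosen isotropic.
\item $E$ is the $\Gamma$-limit of plate energies with $Q_n(x,A)\ge|A|^2$ if and only if it is a ruled energy and $E\ge E_1$. One can choose $Q_n=q_n(x)|A|^2$ with $q_n(x)\in\{1,M_n\}$.
\end{enumerate}
\end{theorem}

For $u\in\WW$ and almost every $x$ with $\secf(x)\neq0$, let $\ell_u(x)$ be the chord through $x$ in the direction $\ker\secf(x)$. It is the ruling through $x$.

\begin{theorem}\label{T:bounded}
Let $c_1|A|^2\le Q_n(x,A)\le c_2|A|^2$ with fixed $c_1,c_2>0$. Pass to a subsequence as in Theorem~\ref{T:main} for which $Q_n\to\bar Q$ weakly$^*$ in $L^\infty$. Then there is a Borel function $\vartheta:\CC\to[c_1/c_2,1]$ such that
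$$\EE(u)=\int_S\vartheta(\ell_u(x))\,\bar Q(x,\secf(x))\,dx\qquad\text{for }u\in\WW,$$
and $\EE=+\infty$ elsewhere. Moreover, $\vartheta=1$ outside a countable union of Lipschitz curves in $\CC$, each consisting of non-crossing chords.
\end{theorem}

The factor $\vartheta(\ell)$ depends on the material along the whole of $\ell$, and hence on $S$, see Remark~\ref{R:nonlocal}.

Next we consider random creases. Let $\Pi_n$ be the set of chords cut out of $S$ by a Poisson line process with intensity $n\,dp\,d\theta$, where $p\in\R$ and $\theta\in[0,\pi)$ are the normal coordinates of a line. We regard each chord as an elastic hinge of stiffness $\sqrt n$ per unit length, and the rest of the sheet as rigid. Thus
$$H_n(\mu)=\sqrt n\sum_{\ell\in\Pi_n}|\ell|\,\mu(\{\ell\})^2\quad\text{if }\spt\mu\subset\Pi_n,\qquad H_n(\mu)=\infty\quad\text{otherwise}.$$

\begin{theorem}\label{T:poisson}
Let $\partial S$ be of class $C^1$. Almost surely, $H_n$ $\Gamma$-converges on $\MM$ to
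\begin{equation}\label{poisson}
H(\mu)=\frac1{2\pi}\int_S\frac{(r_+(x)+r_-(x))^{3/2}}{\sqrt{r_+(x)\,r_-(x)}}\,|\secf_\mu(x)|^2\,dx,
\end{equation}
where $r_\pm(x)$ are the distances from $x$ to the endpoints of the chord of $\spt\mu$ through $x$. Here $H(\mu)=\infty$ if $\secf_\mu$ is not a function. The same limit is obtained for isotropic plates in which the hinges are replaced by sufficiently thin soft strips in a sufficiently stiff matrix.
\end{theorem}

Finally, let $\Omega=S\times(-\frac12,\frac12)$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$. For stored energy functions $W_n$ put
$$\EE^h_n(u)=h^{-2}\int_\Omega W_n(x,\nabla_hu)\,dx.$$
We say that $W_n$ \emph{reduces to} $Q_n$ if, for fixed $n$ and $h\to0$, the functionals $\EE_n^h$ $\Gamma$-converge in $L^2(\Omega,\R^3)$ to $\EE_{Q_n}$, and sequences with zero mean and bounded energy are precompact. For instance, $12\,q_n(x_1,x_2)\dist^2(\,\cdot\,,SO(3))$ reduces to $q_n|A|^2$, see Theorem~\ref{A:fjm}.

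\begin{corollary}\label{C:3d}
Let $W_n$ reduce to $Q_n$, and let $\EE_{Q_n}$ $\Gamma$-converge to $\EE$. Then there are $\bar h_n>0$ such that $\EE_n^{h_n}$ $\Gamma$-converges to $\EE$ whenever $0<h_n\le\bar h_n$. In particular, every diffuse ruled energy is a $\Gamma$-limit of three-dimensional isotropic elasticity in the bending regime.
\end{corollary}

\section{Isometries and their bending measures}\label{S:geo}

In a box $Y\times Z$ we orient $Y$ counterclockwise and $Z$ clockwise. Two chords of the box do not cross exactly when they are comparable in the product order. A \emph{monotone curve} is a Lipschitz map $\gamma=(y,z):[0,T]\to Y\times Z$ that is nondecreasing in both entries and satisfies $|\dot y|+|\dot z|=1$. By filling in the gaps, one sees that every closed non-crossing subset of a box lies on a monotone curve. We identify measures on the curve with measures on $[0,T]$.

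Let $\nu(t)$ be the normal of $\gamma(t)$ that points in the direction of motion, and put
$$\Phi(t,s)=(1-s)y(t)+sz(t),\qquad J=\partial_t\Phi\cdot\nu=(1-s)J_0+sJ_1 ,$$
where $J_0=\dot y\cdot\nu$ and $J_1=\dot z\cdot\nu$. By convexity, the chords of a box meet $\partial S$ at angles bounded away from zero. Hence $J_0\ge c|\dot y|$ and $J_1\ge c|\dot z|$. The map $\Phi$ is Lipschitz and injective on $[0,T]\times(0,1)$, with Jacobian $|\gamma(t)|J$.

By the area formula, if $\mu$ is supported on $\gamma$, then $\secf_\mu$ is a function if and only if $\mu=k\,dt$ for some $k\in L^1$. In this case
\begin{equation}\label{chart}
\secf_\mu\circ\,\Phi=\frac kJ\,\nu\otimes\nu,\qquad E_Q(\mu)=\int_0^T\frac{k^2}{\Lambda_Q}\,dt,\qquad\frac1{\Lambda_Q}:=|\gamma(t)|\int_0^1\frac{Q(\Phi,\nu\otimes\nu)}J\,ds .
\end{equation}
The function $\Lambda_Q$ is bounded, and it vanishes exactly where $J_0J_1=0$. Maximizing over $k$ gives
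\begin{equation}\label{lpp}
d_Q(R)=\sup\Big\{\int_0^T\Lambda_Q\,dt:\ \gamma\text{ is a monotone curve in }R\Big\}.
\end{equation}
The chords of $\spt\mu$ are pairwise disjoint. So for every $\mu\in\MM$ and every Borel function $\phi\ge0$,
\begin{equation}\label{xray}
\int_S\phi\;d|\secf_\mu|=\int_\CC X\phi\;d|\mu| .
\end{equation}

\begin{lemma}\label{L:plate}
Every $E_Q$ is a diffuse ruled energy.
\end{lemma}
\begin{proof}
By \eqref{xray}, a bound on $E_Q(\mu)$ bounds $|\mu|$ on compact sets. If $\mu_k\to\mu$, then $\secf_{\mu_k}\to\secf_\mu$ in distributions, so (R1) follows from weak lower semicontinuity in $L^2$. Property (R2) is clear, and (R3) holds because the chords of $\spt\mu$ are disjoint. Along a pencil $J_0J_1=0$, so \eqref{chart} shows that $E_Q$ is diffuse.
\end{proof}

\begin{lemma}\label{L:exist}
Every $u\in\WW$ has a bending measure.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the closure of the family of chords given by Theorem~\ref{A:dev}. It is non-crossing, $F$ is constant on each of its chords, and $\secf=0$ almost everywhere outside $[\mathcal L]$. Fix a box $R$ and a monotone curve $\gamma$ containing $\mathcal L\cap R$, and let $T_0=\gamma^{-1}(\mathcal L)$.

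The Jacobian of $\Phi$ is bounded below for $s$ in compact subsets of $(0,1)$. So $\nn\circ\Phi$ is of class $H^1$ there, and the chain rule applies. For $t\in T_0$ this function is independent of $s$. Two absolutely continuous functions that agree on $T_0$ have the same derivative almost everywhere on $T_0$. Hence, almost everywhere on $T_0\times(0,1)$,
$$\nabla\nn(\Phi)\,\partial_s\Phi=0,\qquad\nabla\nn(\Phi)\,\partial_t\Phi=m(t)$$
for some function $m$ of $t$ alone. Therefore $\nabla\nn(\Phi)=J^{-1}m\otimes\nu$. Since $\secf=\nabla u^t\nabla\nn$ is symmetric and $\nabla u(\Phi)$ depends only on $t$, we get $\secf\circ\,\Phi=k(t)J^{-1}\nu\otimes\nu$.

By \eqref{chart}, $\secf$ agrees on $[\mathcal L\cap R]$ with $\secf_\mu$ for $\mu=k1_{T_0}\,dt$. Now split $\CC$ into a locally finite family of Borel sets, each contained in a box, and add up the corresponding measures.
\end{proof}

If $\mu=\sum_i\theta_i\delta_{\ell_i}\in\MM$ has finite support, its \emph{folded sheet} is the continuous piecewise rigid map whose frame is multiplied on the right by $\exp(\theta_i(\nu\otimes e_3-e_3\otimes\nu))$ when $\ell_i$ is crossed in the normal direction $\nu$. It is well defined up to a rigid motion, because the $\ell_i$ are disjoint and each of them separates $S$.

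\begin{lemma}\label{L:frames}
\begin{enumerate}[(i)]
\item An isometry has at most one bending measure. Two isometries with the same bending measure differ by a rigid motion.
\item Let $\mu_k\to\mu$ in $\MM$, and let $|\mu_k|$ converge to a measure without atoms. Let each $u_k$ either have bending measure $\mu_k$ or be its folded sheet, and let $u_k(x_0)$ be bounded for some $x_0\in S$. Then a subsequence converges uniformly to a $C^1$ isometry with bending measure $\mu$, and the frames converge locally uniformly.
\item Every $\mu\in\MM$ without atoms is the bending measure of an isometry. This isometry belongs to $\WW$ if $\secf_\mu\in L^2(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{frame}, $u$ determines $\secf_\mu$. We have $\secf_\mu=\nu\otimes\nu\,\tr\secf_\mu$, where $\nu(x)$ is normal to the chord $\ell(x)\in\spt\mu$ through $x$. So $\secf_\mu$ determines $\ell(x)$ for $|\secf_\mu|$-almost every $x$, and $\mu$ is the image of $|\ell(x)|^{-1}\tr\secf_\mu$ under $x\mapsto\ell(x)$. If $F$ and $\tilde F$ are continuous frames solving \eqref{frame}, then the product rule for continuous $BV$ functions and skew symmetry give $\nabla(F\tilde F^t)=0$.

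(ii) Let $D\Subset S$ be a disc. By slicing, the variation of $F_k$ along almost every segment in $D$ is at most $\sqrt2$ times the $|\mu_k|$-measure of the chords that cross this segment. Hence
$$\operatorname{osc}_DF_k\le\sqrt2\,|\mu_k|(\{\ell:\ \ell\cap D\ne\emptyset\}).$$
Two non-crossing chords with a common point coincide. By compactness, the chords of $\spt\mu_k$ that meet $D$ thus form a set whose diameter tends to zero with the radius of $D$. This is uniform in $k$ and locally uniform in the centre of $D$.

Since the limit of $|\mu_k|$ has no atoms, the $F_k$ are asymptotically equicontinuous. So a subsequence converges locally uniformly to a continuous field $F$ of rotations. The $u_k$ are $1$-Lipschitz, so a further subsequence converges uniformly, and the limit has frame $F$. We can pass to the limit in \eqref{frame}. For a folded sheet, this equation holds up to an error bounded by $C\sum_i\theta_i^2\,\mathcal H^1\res\ell_i$. The error vanishes locally in the limit, since the $\theta_i$ tend to zero locally uniformly and $\sum_i|\theta_i|$ is locally bounded.

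(iii) Split larger and larger compact parts of $\spt\mu$ into smaller and smaller Borel sets, and move the mass of each set to one of its points. Then apply (ii) to the folded sheets. The last claim follows from \eqref{frame}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

We begin with some consequences of the axioms. Note that (R2) and (R3) give $E(|\mu|)=E(\mu)$.

\begin{lemma}\label{L:basic}
Let $E$ be a ruled energy with compliance $d$, and let $R$ be a box.
\begin{enumerate}[(i)]
\item For $\mu\in\MM$, the set function $\sigma_\mu(B):=E(\mu\res B)$ is a Borel measure. If $E(\mu)<\infty$ and $f\in L^1_{\rm loc}(|\mu|)$, then $E(f\mu)=\int f^2\,d\sigma_\mu$.
\item $d(R)<\infty$, and
\begin{equation}\label{CS}
|\mu|(R)^2\le d(R)\,E(\mu\res R)\qquad\text{whenever }E(\mu\res R)<\infty .
\end{equation}
\item There is $\lambda\in\MM$ with $\lambda\ge0$, $\spt\lambda\subset R$, $\lambda(R)=d(R)$ and $\sigma_\lambda=\lambda$. We call it an \emph{optimal measure} of $R$.
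\item If $R\subset R_1\cup\dots\cup R_m$, then $d(R)\le\sum_id(R_i)$. If $R_k\downarrow R$, then $d(R_k)\to d(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (R3), $\sigma_\mu$ is finitely additive and monotone. Lower semicontinuity makes it countably additive. The formula for $E(f\mu)$ holds for simple $f$ by (R2) and (R3). In general take simple $f_k\to f$ with $|f_k|\le|f|$. Lower semicontinuity gives $E(f\mu)\le\int f^2d\sigma_\mu$. If $E(f\mu)<\infty$, we apply this inequality to the measure $f\mu$ and the function $f_k/f$. This gives $\int f_k^2\,d\sigma_\mu=E(f_k\mu)\le E(f\mu)$, and we let $k\to\infty$.

(ii), (iii) Convergent sequences of measures are locally bounded, so (R1) and (R2) give $|\mu|(R)^2\le CE(\mu)$. Hence $d(R)$ is finite, and by (R1) it is attained at some $\lambda$. Replacing $\lambda$ by $|\lambda|$, we may assume $\lambda\ge0$. Comparison with $\lambda+t\,\lambda\res B$ for small $|t|$ gives $\sigma_\lambda(B)=\lambda(B)$, and then $d(R)=\lambda(R)$. Testing the definition of $d(R)$ with $t\,|\mu|\res R$ gives \eqref{CS}.

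(iv) The first claim follows from (R3). For the second, optimal measures $\lambda_k$ of $R_k$ have a cluster point $\lambda$ supported in $R$. It satisfies $2\lambda(R)-E(\lambda)\ge\lim_kd(R_k)$.
\end{proof}

\begin{remark}\label{R:coercive}
If $E$ is diffuse, then $d_E$ vanishes on degenerate boxes. By Lemma~\ref{L:basic}(iv), any sequence with $E_n\ge E$ then satisfies Assumption~\ref{A}. This applies to $E=c_1E_1$, and to the constant sequence $E_n=E$.
\end{remark}

We now select the subsequence. Fix a countable dense subset of $\partial S$, and call a box \emph{rational} if its arcs have their endpoints in this set. By Assumption~\ref{A} and subadditivity, $d_n(R)$ is bounded for each $R$. So along a subsequence it converges for all rational boxes.

The boundary of any box $R$ consists of degenerate boxes. Hence, given $\e>0$, we have
$$d_n(R^+)\le d_n(R^-)+4\e+o(1)$$
for all boxes $R^-\subset R\subset R^+$ that are close enough to $R$. It follows that $d(R)=\lim_n d_n(R)$ exists for every box, that it depends continuously on $R$, and that it vanishes on degenerate boxes.

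\subsection{Lower bound}

Let $\mu_n\to\mu$, and let $R_1,\dots,R_m$ be disjoint boxes. Choose disjoint boxes $R_i'$ with $R_i\subset\inn R_i'$. Then $\liminf|\mu_n|(R_i')\ge|\mu|(R_i)$, so (R3) and \eqref{CS} give
$$\liminf_{n\to\infty}E_n(\mu_n)\ge\liminf_{n\to\infty}\sum_i\frac{|\mu_n|(R_i')^2}{d_n(R_i')}\ge\sum_i\frac{|\mu|(R_i)^2}{d(R_i')}.$$
Letting $R_i'\downarrow R_i$ proves (i). The same argument shows that $E^d$ is lower semicontinuous.

\subsection{Upper bound}

For $r>0$ let $E^{d,r}\le E^d$ be defined as in \eqref{formula}, using only boxes of diameter at most $r$. Let $E^{d,r}(\mu)<\infty$. Then $|\mu|$ charges no pencil, because $d$ vanishes on degenerate boxes.

Fix a compact set $K\subset\CC$ and $\e>0$. Divide $\partial S$ into closed arcs so short that each product of two of them which meets $K$ is a box of diameter less than $\min\{r,\e\}$. Denote these products by $C_1,\dots,C_m$. Their boundaries are $|\mu|$-null, so we can choose boxes $C_i'\subset\inn C_i$ with $\sum_i|\mu|(C_i\setminus C_i')\le\e$. Discard those with $|\mu|(C_i')=0$. Let $R_i$ be the smallest box containing $C_i'\cap\spt\mu$. Then $d(R_i)>0$, since $E^{d,r}(\mu)<\infty$.

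We claim that for $i\ne j$ no chord of $R_i$ crosses a chord of $R_j$. Suppose first that $C_i$ and $C_j$ involve four different arcs. Then crossing depends only on these arcs, so it would also occur within $\spt\mu$, which is impossible.

Otherwise $C_i$ and $C_j$ share exactly one arc. Then crossing depends only on the order of the two endpoints $y_i,y_j$ on this arc. Say that the chords cross if and only if $y_i<y_j$, and suppose that this occurs. By the minimality of $R_i$ and $R_j$, the sets $R_i\cap\spt\mu$ and $R_j\cap\spt\mu$ contain chords with endpoints $y_i'\le y_i$ and $y_j'\ge y_j$ on that arc. These two chords cross, which is again impossible. This proves the claim.

Let $\lambda_{n,i}$ be an optimal measure of $R_i$ for $E_n$. By the claim, for large $n$
$$\mu_n:=\sum_i\frac{\mu(R_i)}{d_n(R_i)}\,\lambda_{n,i}$$
belongs to $\MM$. By (R2) and (R3),
$$E_n(\mu_n)=\sum_i\frac{\mu(R_i)^2}{d_n(R_i)}\ \longrightarrow\ \sum_i\frac{\mu(R_i)^2}{d(R_i)}\le E^{d,r}(\mu).$$
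Moreover $\mu_n(R_i)=\mu(C_i')$ and $|\mu_n|(R_i)\le|\mu|(C_i')$, and $\spt\mu_n$ lies within distance $\e$ of $\spt\mu$. So for $\phi\in C_c(\CC)$ supported in $K$, the integral $\int\phi\,d(\mu_n-\mu)$ tends to zero as $\e\to0$, uniformly in $n$.

Letting $\e\to0$ and $K\uparrow\CC$ slowly with $n$, we obtain $\mu_n\to\mu$ with $\limsup E_n(\mu_n)\le E^{d,r}(\mu)$. Together with (i), this shows that
\begin{equation}\label{small}
E^d=E^{d,r}\qquad\text{for every }r>0 ,
\end{equation}
and it proves (ii) when $E^d(\mu)<\infty$. If $E^d(\mu)=\infty$, we take $\mu_n=\mu$.

\subsection{The limit functional}

We prove (iii). Property (R2) is clear, and $E^d$ is infinite on measures that charge a pencil. Property (R1) follows from lower semicontinuity and the bound $|\mu|(R)^2\le d(R)E^d(\mu)$.

For (R3), let $K_1\subset B$ and $K_2\subset\CC\setminus B$ be compact. By \eqref{small}, with $2r<\dist(K_1,K_2)$,
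$$E^d(\mu\res(K_1\cup K_2))=E^d(\mu\res K_1)+E^d(\mu\res K_2).$$
Now take the supremum over $K_1$ and $K_2$. By \eqref{formula} and the inner regularity of $|\mu|$, this gives (R3).

The compliance of $R$ for $E^d$ is at most $d(R)$, again because $|\mu|(R)^2\le d(R)E^d(\mu)$. Conversely, optimal measures of $R$ for $E_n$ have a cluster point $\lambda$ with $\lambda(R)=d(R)$. By (i), $E^d(\lambda)\le d(R)$. So the compliance equals $d(R)$.

We prove (iv). Suppose that $E_{Q_n}(\mu_n)$ is bounded. Then $|\mu_n|(R)^2\le Cd_n(R)$. So $(\mu_n)$ is precompact, and every cluster point of $|\mu_n|$ is without atoms. If $u_n\to u$ in $L^2$ with bounded energy, we apply this to $\mu_n=\mu_{u_n}$. Lemma~\ref{L:frames}(ii) shows that $u$ has a bending measure $\mu$ and that $\mu_n\to\mu$. The lower bound then follows from (i).

Conversely, let $u$ have bending measure $\mu$ with $E^d(\mu)<\infty$, and let $\mu_n$ be as in (ii). By Lemma~\ref{L:frames}(iii), for large $n$ there are $u_n\in\WW$ with bending measure $\mu_n$. We normalize them to have the same value and frame as $u$ at one point. Then $u_n\to u$ by Lemma~\ref{L:frames}(i) and (ii). This completes the proof of Theorem~\ref{T:main}.\qed

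\begin{remark}\label{R:repr}
Applying the theorem to a constant sequence, we see that every diffuse ruled energy $E$ has a continuous compliance $d$ and equals $E^d$. Hence ruled energies $E_n$ $\Gamma$-converge to $E$ as soon as $d_n(R)\to d(R)$ for all boxes. Assumption~\ref{A} then holds automatically.
\end{remark}

\section{Proof of Theorem~\ref{T:closure}}

Necessity follows from Theorem~\ref{T:main}, Remark~\ref{R:coercive} and the lower semicontinuity of $E_1$. For sufficiency we first approximate the compliance by that of a simple network of chords. For a finite measure $\eta\ge0$ on $\CC$, whose support may contain crossing chords, put
$$d^\eta(R)=\sup\{\eta(\Gamma):\ \Gamma\subset R\text{ closed and non-crossing}\}.$$

Let $E$ be a diffuse ruled energy with compliance $d$. Enumerate the rational boxes as $R_1,R_2,\dots$, and let $\lambda_j$ be an optimal measure of $R_j$. Fix $m$ and let $\lambda=\max\{\lambda_1,\dots,\lambda_m\}$. Then $\lambda=\sum_j\lambda_j\res B_j$ for some Borel partition $B_1,\dots,B_m$ of $\CC$.

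For each $k$, split $\spt\lambda$ into finitely many Borel sets of diameter at most $1/k$. We arrange that each of them lies in one $B_j$, and that it is either contained in or disjoint from each $\spt\lambda_i$. Those of positive $\lambda$-measure are called \emph{cells}.

\begin{lemma}\label{L:net}
Let $\eta_k\ge0$ be concentrated on the cells. Assume that $\eta_k(C)\le\lambda(C)$ for each cell $C$, and that $\eta_k(\CC)\to\lambda(\CC)$. Then
$$\limsup_{k\to\infty}d^{\eta_k}(R)\le d(R)\ \text{ for all boxes }R,\qquad d^{\eta_k}(R_j)\to d(R_j)\ \text{ for }j\le m .$$
\end{lemma}
\begin{proof}
Let $\Gamma\subset R$ be closed and non-crossing. Then $\lambda\res\Gamma\in\MM$, and by (R3)
$$E(\lambda\res\Gamma)=\sum_j\sigma_{\lambda_j}(B_j\cap\Gamma)=\lambda(\Gamma).$$
Hence $\lambda(\Gamma)=2\lambda(\Gamma)-E(\lambda\res\Gamma)\le d(R)$.

Now let $\Gamma_k\subset R$ be almost optimal for $d^{\eta_k}(R)$. Any subsequence has a further subsequence that converges in the Hausdorff sense, and the limit $\Gamma$ is non-crossing. For large $k$, the cells that meet $\Gamma_k$ lie in any given neighbourhood of $\Gamma$. So $\limsup\eta_k(\Gamma_k)\le\lambda(\Gamma)\le d(R)$.

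Finally, $d^{\eta_k}(R_j)\ge\eta_k(\spt\lambda_j)$, and $\eta_k(\spt\lambda_j)\to\lambda(\spt\lambda_j)\ge d(R_j)$.
\end{proof}

The next lemma realizes a finite system of hinges by an isotropic plate.

\begin{lemma}\label{L:hinge}
Let $\eta=\sum_iw_i\delta_{\ell_i}$ be a finite sum with $w_i>0$, where no two of the chords share an endpoint. Let $q_\delta=\delta/(|\ell_i|w_i)$ on the strip of width $\delta$ centred at $\ell_i$, taking the minimum where strips overlap, and let $q_\delta=1/\delta$ elsewhere. If $R\subset\inn R'$, then
$$\limsup_{\delta\to0}d_{q_\delta}(R)\le d^\eta(R)\le\liminf_{\delta\to0}d_{q_\delta}(R').$$
\end{lemma}
\begin{proof}
Take a non-crossing subfamily of the $\ell_i$ in $R$. For small $\delta$ the corresponding strips are disjoint in $S$. Spread the mass $w_i$ uniformly over the chords parallel to $\ell_i$ in its strip. The resulting measure is supported in $R'$, has mass $\sum w_i$, and has energy at most $\sum w_i+o(1)$. This proves the second inequality.

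For the first, let $\phi\ge0$, and let $\mu\in\MM$ be nonnegative and concentrated on a set where $X\phi\ge1$. By \eqref{xray},
\begin{equation}\label{calib}
2\mu(\CC)-E_q(\mu)\le\int_S\big(2\phi|\secf_\mu|-q|\secf_\mu|^2\big)\le\int_S\frac{\phi^2}q .
\end{equation}
Given $\e>0$, choose nonnegative $\phi_i\in C_c(S)$ that vanish near the other chords $\ell_j$ and satisfy $X\phi_i(\ell_i)>1$ and $X(\phi_i^2)(\ell_i)\le(1+\e)/|\ell_i|$. Then $\limsup_{\delta\to0}\int\phi_i^2/q_\delta\le(1+\e)w_i$.

Choose disjoint open neighbourhoods $N_i\subset\CC$ of the $\ell_i$ so small that the following hold: $X\phi_i\ge1$ on $N_i$; the set $N_i$ meets $R$ only if $\ell_i\in R$; and every chord of $N_i$ crosses every chord of $N_j$ whenever $\ell_i$ crosses $\ell_j$. By compactness there is a nonnegative $\phi_0\in C_c(S\setminus\bigcup_i\ell_i)$ with $X\phi_0\ge1$ on $R\setminus\bigcup_iN_i$. It satisfies $\int\phi_0^2/q_\delta=O(\delta)$.

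Let $\mu$ be an optimal measure of $R$ for $E_{q_\delta}$. The $N_i$ that are charged by $\mu$ correspond to a non-crossing family in $R$. Split $\mu$ by (R3) and apply \eqref{calib} to each part. This gives $d_{q_\delta}(R)\le(1+\e)d^\eta(R)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:closure}(i)]
Let $\eta_k$ put the mass $\lambda(C)$ on one chord of each cell $C$. Since $\lambda$ charges no pencil, we can choose these chords without common endpoints. By Lemmas~\ref{L:net} and~\ref{L:hinge}, there is an isotropic material $q^m$ such that, for $i,j\le m$,
$$d_{q^m}(R_j)\le d(R_j)+\tfrac1m,\qquad d_{q^m}(R_i)\ge d(R_j)-\tfrac1m\quad\text{if }R_j\subset\inn R_i .$$
Since $d$ is continuous and vanishes on degenerate boxes, $d_{q^m}(R)\to d(R)$ for every box. Remark~\ref{R:repr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:closure}(ii)]
Since $E\ge E_1$, the energy $E$ is diffuse. By \eqref{chart}, $\lambda_j=k_j\,dt$ on a monotone curve $\gamma_j$. The inequality $E_1(\lambda_j\res B)\le\sigma_{\lambda_j}(B)=\lambda_j(B)$ for all $B$ gives $k_j\le\Lambda_1$.

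Let $C\subset B_j$ be a cell. It lies on $\gamma_j$, and $\lambda(C)\le\int_C\Lambda_1\,dt$. The measure $\Lambda_1\,dt$ has no atoms. So there is a compact \emph{totally disconnected} set $C'\subset C$ for which $\int_{C'}\Lambda_1\,dt$ is at most $\lambda(C)$ and as close to it as we like. Let $\eta=\eta_k$ be the sum of the measures $\Lambda_1\,dt\res C'$, chosen so that Lemma~\ref{L:net} applies. Let $K$ be the union of the sets $C'$. The sets $[C']$ and $[K]$ are closed in $S$.

We claim that a chord $\ell$ contained in $[K]$ belongs to $K$. Indeed, finitely many closed sets $[C']$ cover $\ell$, so one of them contains a subsegment of $\ell$. The map that sends a point of $[C']$ to the chord of $C'$ through it is continuous. As $C'$ is totally disconnected, this map is constant on the subsegment. Thus $\ell\in C'$.

Let $q_M=1$ on $[K]$ and $q_M=M$ elsewhere. We show that $d_{q_M}(R)\to d^\eta(R)$ as $M\to\infty$. For closed non-crossing $\Gamma\subset R$, (R3) and \eqref{chart} give $E_{q_M}(\eta\res\Gamma)=\eta(\Gamma)$. Hence $d_{q_M}(R)\ge d^\eta(R)$.

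Conversely, optimal measures of $R$ for $E_{q_M}$ have a cluster point $\mu\ge0$ with
$$\lim_{M\to\infty}d_{q_M}(R)\le2\mu(R)-E_1(\mu),\qquad\secf_\mu=0\ \text{ a.e. in }S\setminus[K].$$
By \eqref{xray}, $\mu$-almost every chord meets the open set $S\setminus[K]$ in zero length, and therefore misses it. By the claim, $\mu$ is concentrated on $K$. Then \eqref{chart} shows that $\mu=f\eta$ for some $f$, and that
$$2\mu(R)-E_1(\mu)=\int(2f-f^2)\,d\eta\le\eta(\spt\mu)\le d^\eta(R).$$
So, by Lemma~\ref{L:net}, for each $m$ there is a two-phase material $q^m$ with $|d_{q^m}(R_j)-d(R_j)|\le1/m$ for $j\le m$. We conclude as in (i).
\end{proof}

\begin{remark}
Let $g(x,\nu)\ge1$ be continuous on $\bar S\times S^1$ and even in $\nu$. Then
$$E(\mu)=\int_Sg(x,\nu(x))\,|\secf_\mu|^2\,dx$$
is a ruled energy, where $\nu(x)$ is the normal of the ruling through $x$. Only lower semicontinuity needs proof. If $\mu_k\to\mu$, then along a subsequence the supports converge, in the sense of Kuratowski, to a closed non-crossing set $\mathcal L\supset\spt\mu$. Extend $x\mapsto g(x,\nu(x))$ from $[\mathcal L]$ to a continuous function $\tilde g\ge1$ on $S$. Then $g(x,\nu_k(x))-\tilde g(x)\to0$ locally uniformly on $[\spt\mu_k]$, and weak lower semicontinuity in $L^2$ applies.

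So two isotropic phases can produce any such anisotropy. For a quadratic form, in contrast, $Q(x,\nu\otimes\nu)$ is a polynomial of degree four in $\nu$.
\end{remark}

\section{Proof of Theorem~\ref{T:bounded}}

Write $E=E^d$ and $\bar E=E_{\bar Q}$. Lower semicontinuity of $E_1$ and comparison with constant sequences give
$$\frac{c_1}{c_2}\,\bar E\le c_1E_1\le E\le\bar E .$$
For measures of finite energy put $D(\mu)=\bar E(\mu)-E(\mu)\ge0$. The key step is a Bessel inequality for this defect.

\begin{lemma}\label{L:bessel}
Let $\mu_1,\dots,\mu_m\in\MM$ have pairwise disjoint compact supports $K_j$, and let $|\secf_{\mu_j}|\le1$. Then $\sum_jD(\mu_j)^2\le C$, where $C$ depends only on $c_1$, $c_2$ and $|S|$.
\end{lemma}
\begin{proof}
Let $\mu_j^n\to\mu_j$ be as in Theorem~\ref{T:main}(ii). Put $A_j=\secf_{\mu_j}$, $G_j^n=\secf_{\mu^n_j}-A_j$ and $D_j=D(\mu_j)$. Then $G^n_j\rightharpoonup0$ in $L^2$, and $\limsup_n\|G_j^n\|_{L^2}\le C$. We denote the bilinear form of $Q_n$ by the same letter. Since $Q_n(A_j+G_j^n)\ge Q_n(A_j)+2Q_n(A_j,G_j^n)$, we have
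\begin{equation}\label{defect}
\limsup_{n\to\infty}\int_SQ_n(A_j,G_j^n)\le-\tfrac12D_j .
\end{equation}

We claim that for $i\ne j$ the products $G_i^n:G_j^n$ tend to zero when tested against $C_c(S)$. Let $P_j$ be a bounded continuous extension to $S$ of the field $\nu\otimes\nu$ on $[K_j]$, and let $g_j^n=\tr G_j^n$. The supports of $\mu_j^n$ approach $K_j$, so $G_j^n-g_j^nP_j\to0$ in $L^2_{\rm loc}$.

Each $\nu_\ell\otimes\nu_\ell\,\mathcal H^1\res\ell$ is a Hessian in $S$, and hence so is $G_j^n$. By the div-curl lemma \cite{Mur}, $\cof G_i^n:G_j^n\to0$ in distributions. Thus every cluster point $\omega$ of the measures $g_i^ng_j^n\,dx$ satisfies $(\cof P_i:P_j)\,\omega=0$. Moreover, $\omega$ is supported in $[K_i]\cap[K_j]$. On this set, $\cof P_i:P_j$ is the squared sine of the angle between two distinct chords through the same point, so it is positive. Hence $\omega=0$, and the claim follows.

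Choose $\tilde A_j\in C_c(S)$ with $|\tilde A_j|\le1$, close to $A_j$ in $L^2$. By the claim, the tensor fields $V^n=\sum_jD_j\,\tilde A_j\otimes G_j^n$ satisfy $\limsup\|V^n\|_{L^2}^2\le C\sum_jD_j^2$. The coefficients of $Q_n$ are bounded, so
$$\limsup_{n\to\infty}\Big|\sum_jD_j\int_SQ_n(\tilde A_j,G_j^n)\Big|\le C\Big(\sum_jD_j^2\Big)^{1/2}.$$
Letting $\tilde A_j\to A_j$ and using \eqref{defect}, we get $\frac12\sum_jD_j^2\le C(\sum_jD_j^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bounded}]
For each integer $p\ge1$, consider the measures $\mu\in\MM$ that are supported in some box and satisfy $|\secf_\mu|\le1$ and $D(\mu)\ge1/p$. By Lemma~\ref{L:bessel}, there is a maximal finite family of them with pairwise disjoint supports. All the supports obtained in this way, for all $p$, lie on countably many monotone curves $\gamma_1,\gamma_2,\dots$. Let $\Sigma$ be the union of these curves.

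Suppose that $\bar E(\mu)<\infty$ and $|\mu|(\Sigma)=0$. We show that $D(\mu)=0$. By Lemma~\ref{L:basic}(i), $B\mapsto D(\mu\res B)$ is a finite measure, and it is absolutely continuous with respect to $|\mu|$. By \eqref{chart}, $J_0J_1>0$ on $|\mu|$-almost every chord, so $\secf_\mu$ is bounded on each such chord. If $D(\mu)>0$, there are therefore a number $L$ and a compact subset $K$ of a box such that
$$K\cap\Sigma=\emptyset,\qquad|\secf_{\mu\res K}|\le L,\qquad D(\mu\res K)>0 .$$
The measure $L^{-1}\mu\res K$ contradicts maximality for large $p$.

On $\gamma_i$ consider $\mu_i=\Lambda_{\bar Q}\,dt$, so that $\bar E(\mu_i\res B)=\mu_i(B)$. By the Radon--Nikodym theorem, $E(\mu_i\res B)=\int_B\vartheta_i\,d\mu_i$ for a Borel function $\vartheta_i$ with values in $[c_1/c_2,1]$. Every measure of finite energy on $\gamma_i$ has the form $f\mu_i$. By Lemma~\ref{L:basic}(i) and \eqref{chart},
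$$E(f\mu_i)=\int f^2\vartheta_i\,d\mu_i=\int_S\vartheta_i(\ell(x))\,\bar Q(x,\secf_{f\mu_i})\,dx .$$
Put $\vartheta=\vartheta_i$ on $\gamma_i\setminus\bigcup_{j<i}\gamma_j$, and $\vartheta=1$ outside $\Sigma$. The theorem follows from the countable additivity of $\sigma_\mu$.
\end{proof}

\begin{remark}\label{R:nonlocal}
Even for bounded contrast, the limit is not additive in the domain. Let $S=(0,1)\times(0,2)$, with lower square $S_1$ and upper square $S_2$. Let $q_n=2$ on $S_2$. On $S_1$ let $q_n$ take the values $1$ and $3$ on alternating vertical stripes of width $1/n$. Let $u$ be the cylinder with $\secf=e_1\otimes e_1$, and put $a_n=3/(2q_n)$ on $S_1$ and $a_n=1$ on $S_2$.

Cylinders with curvature $a_n$ show that the limit energies of $u$ on $S_1$ and on $S_2$ are at most $3/2$ and $2$. On $S$, every sequence $u_n\to u$ with bounded energy satisfies
$$\int_Sq_n|\secf_n|^2=\frac72+\int_Sq_n|\secf_n-a_ne_1\otimes e_1|^2+o(1).$$
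Suppose that the last integral tends to zero. Then $\int_S\big||\secf_n|-a_n\big|\,|\secf_n|\to0$. By \eqref{xray} and $\mu_{u_n}\to\mu_u$, there are rulings $\ell_n$ of $u_n$, converging to a vertical chord, with $\int_{\ell_n}\big||\secf_n|-a_n\big|\to0$. But $1/|\secf_n|$ is affine along $\ell_n$, by \eqref{chart}. Since $|\secf_n|$ tends to $1$ on the upper half of $\ell_n$, it also tends to $1$ on the lower half, where $|a_n-1|=1/2$. This is a contradiction. Hence the limit energy on $S$ is strictly larger than $7/2$.
\end{remark}

\section{Random creases and three-dimensional plates}

\begin{proof}[Proof of Theorem~\ref{T:poisson}]
Almost surely $\Pi_n$ is finite, and $H_n$ is a ruled energy with compliance
$$d_n=d^{\eta_n},\qquad\eta_n=\sum_{\ell\in\Pi_n}\frac{\delta_\ell}{\sqrt n\,|\ell|}.$$
In arclength coordinates for the endpoints, $dp\,d\theta=\rho\,dy\,dz$ with
$$\rho(\ell)=\frac{\sin\theta_y\sin\theta_z}{|\ell|},$$
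where $\theta_y$ and $\theta_z$ are the angles between $\ell$ and $\partial S$, see \cite{San}. The function $\rho$ is continuous and positive on $\CC$.

In a box $R=Y\times Z$, non-crossing families are increasing sequences of points. We compare $\Pi_n\cap R$ with homogeneous Poisson processes of intensities $n\min_R\rho$ and $n\max_R\rho$, and apply Theorem~\ref{A:ulam} and the Borel--Cantelli lemma. Almost surely, for every rational box, all cluster points of $d_n(R)$ lie between
$$\frac{2\sqrt{\min_R\rho}}{\max_R|\ell|}\sqrt{|Y||Z|}\qquad\text{and}\qquad\frac{2\sqrt{\max_R\rho}}{\min_R|\ell|}\sqrt{|Y||Z|}.$$
So Assumption~\ref{A} holds. By continuity, every subsequential limit $d$ obeys the same bounds on all boxes. Thus $d(R)=(1+o(1))\,c(\ell)\sqrt{|Y||Z|}$ for small boxes $R\ni\ell$, locally uniformly, where $c=2\sqrt\rho/|\ell|$.

It remains to show that $E^d=H$. Both sides are countably additive under restriction, so we may assume that $\mu$ is supported on a monotone curve $\gamma$. In \eqref{formula} we can then shrink each small box to the box spanned by two points of $\gamma$. By \eqref{small},
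$$E^d(\mu)=\lim_{r\to0}\ \sup\sum_i\frac{|\mu|(I_i)^2}{c(\gamma(t_i))\big(\int_{I_i}|\dot y|\int_{I_i}|\dot z|\big)^{1/2}},$$
where the supremum is over disjoint closed intervals $I_i\ni t_i$ of length at most $r$.

The denominators are at most $C|I_i|$, so $E^d(\mu)=\infty$ unless $\mu=k\,dt$. In that case, two applications of the Cauchy--Schwarz inequality bound the right-hand side by $\int k^2/(c\sqrt{|\dot y||\dot z|})\,dt$. The Lebesgue differentiation theorem and Fatou's lemma, along finer and finer partitions, give the opposite inequality. Since $J_0=|\dot y|\sin\theta_y$ and $J_1=|\dot z|\sin\theta_z$, we obtain
$$E^d(\mu)=\int_0^T\frac{k^2\,|\gamma(t)|^{3/2}}{2\sqrt{J_0J_1}}\,dt .$$
Now we use the identity
$$\frac1{\sqrt{J_0J_1}}=\frac1\pi\int_0^1\frac{ds}{\sqrt{s(1-s)}\,\big((1-s)J_0+sJ_1\big)},$$
which follows from the substitution $s=\sin^2\phi$. We have $|\secf_\mu|^2\,dx=k^2J^{-1}|\gamma(t)|\,ds\,dt$ and $s(1-s)=r_+r_-/|\gamma(t)|^2$. This gives \eqref{poisson}. The limit does not depend on the subsequence, so the whole sequence converges.

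Finally, almost surely no two chords of $\Pi_n$ share an endpoint. Choose $\delta_n$ so small that the inequalities of Lemma~\ref{L:hinge} for $\eta_n$ hold, up to an error $1/n$, for the first $n$ rational boxes. The compliances of these plates converge to those of $H$, and Remark~\ref{R:repr} applies.
\end{proof}

By Lemma~\ref{L:frames}(ii), folded sheets with bounded energy $H_n$ converge uniformly, up to translations and subsequences, to the isometry whose bending measure is the limit. Note that the random material is stationary and isotropic, while its effective stiffness depends on the shape of the sample.

\begin{proof}[Proof of Corollary~\ref{C:3d}]
We identify maps on $S$ with their trivial extensions to $\Omega$. By translation invariance it suffices to consider maps with zero mean. Fix $n$. We claim that the following two statements hold for all sufficiently small $h$.
\begin{enumerate}[(1)]
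\item If $\EE_n^h(u)\le n$, then there is $v$ with $\|u-v\|_{L^2}\le1/n$ and $\EE_{Q_n}(v)\le\EE_n^h(u)+1/n$.
\item If $\EE_{Q_n}(v)\le n$, then there is $u$ with $\|u-v\|_{L^2}\le1/n$ and $\EE_n^h(u)\le\EE_{Q_n}(v)+1/n$.
\end{enumerate}
Statement (1) follows by contradiction from compactness and the lower bound for $h\to0$. For (2), note that the pairs $(v,\EE_{Q_n}(v))$ in question form a totally bounded subset of $L^2\times\R$. So it suffices to use the recovery sequences of finitely many $v$.

Let $\bar h_n$ be a threshold for (1) and (2). Then (1) transfers the lower bound, and (2) transfers the recovery sequences, from $\EE_{Q_n}$ to $\EE_n^{h_n}$. The last assertion of the corollary follows from Theorems~\ref{T:closure}, \ref{T:main}(iv) and~\ref{A:fjm}.
\end{proof}

\section{Appendix}

We state the three results from the literature on which the proofs rest.

\begin{theorem}[\cite{Pak,MP,Hor}]\label{A:dev}
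Let $u\in\WW$. Then $u\in C^1(S,\R^3)$. There is a family of pairwise non-crossing chords such that $\nabla u$ is constant on each of them, and every point of $S$ either lies on one of them or has a neighbourhood on which $\nabla u$ is constant.
\end{theorem}

\begin{theorem}[\cite{FJM}]\label{A:fjm}
Let $q:S\to\R$ be measurable and bounded between two positive constants. Then $12\,q(x_1,x_2)\dist^2(\,\cdot\,,SO(3))$ reduces to $q|A|^2$.
\end{theorem}

This is stated in \cite{FJM} for constant $q$, and a weight can be inserted as follows. Compactness is unaffected. It is shown there that the strains $h^{-1}(\sqrt{\nabla_hu^t\nabla_hu}-I)$ converge weakly in $L^2$, along subsequences, to a field whose upper left $2\times2$ block has the form $x_3\secf+B(x_1,x_2)$. Since $\dist(G,SO(3))\ge|\sqrt{G^tG}-I|$, this gives the lower bound for every weight. For the recovery sequence of \cite{FJM}, equality in the lower bound forces the strains to converge strongly. So the energy densities converge in $L^1$, and the weighted energies converge as well.

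\begin{theorem}[\cite{Ham,LS,VK,Tal}]\label{A:ulam}
Let $L_t$ be the largest number of points in an increasing sequence taken from a homogeneous Poisson process in a rectangle, with expected number of points $t$. For every $\e>0$ there is $c>0$ such that, for all large $t$,
$$\mathbb P\big(|L_t-2\sqrt t|>\e\sqrt t\big)\le e^{-c\sqrt t}.$$
\end{theorem}

The constant $2$ is due to Logan and Shepp and to Vershik and Kerov, and the tail bound follows from the concentration inequality in \cite{Tal}. The variational description of the non-homogeneous case, which underlies Theorem~\ref{T:poisson}, goes back to \cite{DZ}.

\end{document}
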